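\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbS}{\mathbb{S}^1}
\newcommand{\Lv}{\mathscr{L}}
\newcommand{\m}{\operatorname{mod}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\Mob}{\textup{M\"ob}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Th}{\mathrm{Th}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title[Limit sets of geodesic rays]{Limit sets of geodesic rays in the Thurston bordification of the universal Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

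\begin{abstract}
The Thurston bordification of the universal Teichm\"uller space carries the uniform weak* topology. We determine all limit sets of geodesic rays in this topology that have more than one point. They are exactly the closed separable sets of projective bounded measured laminations that tend to zero along a common sequence of M\"obius transformations. Necessity follows from a dichotomy for arbitrary geodesic rays: either the Liouville current grows at the largest possible rate, or some blow-up of the ray is the vertical compression of a vertical strip. Consequently every nonempty Polish space is homeomorphic to a limit set, while no geodesic ray accumulates at the lift of a measured lamination of a closed surface.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the way geodesic rays of the universal Teichm\"uller space $T(\bbD)$ accumulate on its Thurston boundary $PML_{bdd}(\bbD)$. Hakobyan and \v{S}ari\'c proved that the ray of an integrable quadratic differential converges \cite{HS-limits}, as do the rays of certain non-integrable ones \cite{HS-visual}. Dong and Hakobyan \cite{DH} found the first divergent rays, with cubes as limit sets, using plane domains with infinitely many chimneys. They asked which sets can occur as limit sets.

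These results use the weak* topology, which sees only a bounded part of the hyperbolic plane at a time. The Thurston bordification of Bonahon and \v{S}ari\'c \cite{BS} carries the finer \emph{uniform} weak* topology, which restricts to the Teichm\"uller topology on $T(\bbD)$. A ray that fails to converge in this topology appears in \cite{HS-limits}, but we know of no general result on its limit sets. Here we describe all of them that have more than one point. We also prove a converse to the construction of \cite{DH}: a ray with two limit points in this topology must contain chimneys, in a limiting sense.

For closed surfaces the two topologies agree. Masur \cite{Masur} proved convergence for uniquely ergodic foliations, Lenzhen \cite{Lenzhen} found divergent rays, and further limit sets appear in \cite{BLMR,CMW,LLR,LMR}. There the limit set is constrained by the vertical foliation. In $T(\bbD)$ the constraint turns out to be of a different kind.

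\subsection{Universal Teichm\"uller space and Thurston boundary}
Let $\Mob$ be the group of conformal automorphisms of the disk $\bbD$. The points of $T(\bbD)$ are the quasisymmetric homeomorphisms of $\bbS$, modulo postcomposition by $\Mob$. The distance $d_T(h,h')$ is $\frac12\log K$, where $K$ is the least dilatation of a quasiconformal extension of $h'\circ h^{-1}$. A \emph{geodesic ray} is a family $(h_t)_{t\ge0}$ with $h_0=\id$ and $d_T(h_s,h_t)=|s-t|$. The generalized Teichm\"uller rays of \cite{DH} are examples.

Each $h$ has a Liouville current $\Lv(h)$, a measure on the space of geodesics of $\bbD$. The uniform weak* topology on currents is given by a norm $\|\cdot\|$, described in Section \ref{sec:background}. The \emph{limit set} of a ray consists of the classes $[\la]\in PML_{bdd}(\bbD)$ such that $[\Lv(h_{t_n})]\to[\la]$ in this topology for some $t_n\to\infty$.

\subsection{Main results}
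A set $\Lambda\subset PML_{bdd}(\bbD)$ has \emph{common holes} if there is a sequence $\g_j\in\Mob$ such that $\g_j^*\la\to0$ weak* for every $[\la]\in\Lambda$. Equivalently, for each $R$ and each $[\la]\in\Lambda$, the $\la$-mass of the leaves meeting the hyperbolic disk $B(\g_j(0),R)$ tends to zero. A single lamination \emph{has holes} if its class alone has this property.

\begin{theorem}\label{thm:classification}
A subset of $PML_{bdd}(\bbD)$ with at least two points is the limit set of a geodesic ray if and only if it is closed, separable, and has common holes.
\end{theorem}

For example, two crossing geodesics with unit weights form a limit set. The topological types of limit sets are as follows.

\begin{corollary}\label{cor:polish}
A nonempty space is homeomorphic to the limit set of a geodesic ray in $T(\bbD)$ if and only if it is separable and completely metrizable.
\end{corollary}

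Thus, for geodesic rays in the Thurston bordification, limit laminations can have different supports and limit sets can have nontrivial topology. These are the two possibilities raised in \cite{DH}.

\subsubsection{Chimneys are unavoidable}
Identify $\bbD$ with the upper half-plane and put
\[
p_s(x)=x\,|x|^{e^{-2s}-1},\qquad s\in\mathbb R .
\]
In the coordinate $-i\log z$, the ray $(p_t)_{t\ge0}$ is the vertical compression of a vertical strip. A ray \emph{has a chimney at infinity} if there are $\g_n\in\Mob$ such that $h_t\circ\g_n\to p_t$ for every $t\ge0$. The rays of \cite{DH} have this property: let $\g_n(0)$ move up a chimney.

Every ray satisfies $\|\Lv(h_t)\|\le Ce^{2t}$. We say that a ray has \emph{maximal growth} if $\|\Lv(h_t)\|\ge ce^{2t}$ for some $c>0$ and all $t$. The rays of integrable differentials have maximal growth \cite{HS-limits}.

\begin{theorem}\label{thm:dichotomy}
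Every geodesic ray in $T(\bbD)$ has maximal growth or has a chimney at infinity.
\end{theorem}

A ray of maximal growth has at most one limit point, and a chimney at infinity produces common holes. This proves the necessity in Theorem \ref{thm:classification}. It also shows that much of the boundary is not reached by any ray.

\begin{corollary}\label{cor:invisible}
Let $\mathcal U\subset PML_{bdd}(\bbD)$ be the set of classes of laminations without holes. It is open, and:
\begin{enumerate}[(a)]
\item a ray that accumulates at a point of $\mathcal U$ has no other limit point;
\item the points of $\mathcal U$ at which some ray accumulates form a meagre set;
\item the lift of a nonzero measured lamination of a closed hyperbolic surface lies in $\mathcal U$, and no geodesic ray of $T(\bbD)$ accumulates at it.
\end{enumerate}
\end{corollary}

\subsubsection{Methods}
For Theorem \ref{thm:dichotomy} we blow up a Hamilton sequence at points chosen by averaging, in the spirit of McMullen \cite{Mc-amen}. If the growth is not maximal, the vertical trajectories are long. Orienting them toward a base point and applying the Schwarz lemma then forces a blow-up to be a strip.

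For the realization we move between large earthquakes, while chimneys placed in the holes keep the path geodesic. The use of extremal behavior near $\bbS$ to create such freedom is familiar from work on non-unique geodesics, see \cite{EL}. The main difficulty is to reach a Liouville current close to $N\la$ in time $o(N)$. We reach it in time $O(\log N)$, by adjusting the earthquake measure and then shearing a grafted surface as in \cite{EMM,Mc-quake}.

Two problems remain open. We do not classify one-point limit sets inside $\mathcal U$. Also, while our restrictions apply to all geodesic rays, we do not show that the rays we construct come from a single quadratic differential.

\begin{question}
Which points of $\mathcal U$ are limit points of geodesic rays? Can the rays in Theorem \ref{thm:classification} be taken to be generalized Teichm\"uller rays?
\end{question}

Section \ref{sec:background} collects background. Section \ref{sec:main} states Theorem \ref{thm:main} and derives Theorem \ref{thm:classification} and the corollaries. Section \ref{sec:dichotomy} proves Theorem \ref{thm:dichotomy}. Section \ref{sec:quakes} bounds dilatations of earthquakes, and Section \ref{sec:realization} constructs the rays.

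\section{Background}\label{sec:background}

Throughout, $d$, $B(z,R)$ and $dA$ denote hyperbolic distance, disks and area.

\subsection{Currents and moduli}
The space $G$ of oriented geodesics is $\bbS\times\bbS$ minus the diagonal. It carries the Liouville measure $\mathcal L=|da|\,|db|/|a-b|^2$, and $\Lv(h)=h^*\mathcal L$. A \emph{box} is a product $Q$ of two disjoint closed arcs, and $\m Q$ is the modulus of the family of curves in $\bbD$ joining them. There is an absolute constant $C$ with
\begin{equation}\label{eq:modL}
|\pi\m Q-\mathcal L(Q)|\le C ,
\end{equation}
see \cite{HS-visual}. A \emph{unit box} has modulus one. A \emph{bounded current} is a positive measure $\alpha$ on $G$ with $\sup\alpha(Q)<\infty$ over unit boxes. Convergence $\alpha_n\to\alpha$ in the uniform weak* topology means that
\[
\sup_{\g\in\Mob}\Big|\int f\,d\g^*(\alpha_n-\alpha)\Big|\to0\qquad\text{for all } f\in C_c(G).
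\]

Fix $f_1,f_2,\ldots\in C_c(G)$ whose multiples approximate each $f\in C_c(G)$ uniformly, with supports in a compact set depending on $f$. Include among them nonnegative functions that are positive on any given compact set. Scale them so that $\int|f_k|\,d\alpha\le\sup_Q\alpha(Q)$ for all bounded currents $\alpha$. For a difference $\alpha$ of bounded currents put
\[
|\alpha|_\g=\sum_k2^{-k}\Big|\int f_k\,d\g^*\alpha\Big|,\qquad \|\alpha\|=\sup_{\g\in\Mob}|\alpha|_\g .
\]
Any compact subset of $G$ is covered by finitely many M\"obius images of a given nonempty open set. Hence $\|\alpha\|\asymp\sup_Q\alpha(Q)$ for positive $\alpha$, and $\|\cdot\|$ is a complete metric for the uniform weak* topology on bounded currents. We identify projective classes with representatives of norm one. The map $\Lv$ is an embedding, and its projective image has boundary $PML_{bdd}(\bbD)$ \cite{BS}. A lamination $\la$ has holes exactly when $\inf_\g|\la|_\g=0$.

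Let $M(h)$ be the supremum of $\m h(Q)$ over unit boxes. Then $\|\Lv(h)\|\asymp M(h)\le e^{2d_T(\id,h)}$. By the Beurling--Ahlfors theorem, $M(h_t)\to\infty$ along every ray. Along a ray the quantities
\begin{equation}\label{eq:monotone}
e^{-2t}\m h_t(Q)\quad\text{and}\quad e^{-2t}M(h_t)\quad\text{are non-increasing in } t,
\end{equation}
because $h_t\circ h_s^{-1}$ has an $e^{2(t-s)}$-quasiconformal extension for $s<t$.

\subsection{Beltrami coefficients}
We write $h_n\to h$ for uniform convergence on $\bbS$ after M\"obius normalization. We use the following facts from \cite{AIM,GL}.
\begin{itemize}
\item If $\|\mu_n\|_\infty\le k<1$ and $\mu_n\to\mu$ in measure on compact sets, then the normalized maps converge uniformly.
\item If $\mu$ is extremal, then $\sup\operatorname{Re}\int\mu\psi=\|\mu\|_\infty$ over holomorphic $\psi$ with $\int_\bbD|\psi|=1$ (Hamilton--Krushkal).
\item With the Poincar\'e distance normalized by $\delta(0,\zeta)=\artanh|\zeta|$, one has $\delta(\mu_f,\mu_{g\circ f})=\artanh|\mu_g\circ f|$ almost everywhere.
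\end{itemize}

\begin{lemma}\label{lem:local}
For each $K$ there are $R,\eta>0$ with the following property. Suppose $h,h'$ have $K$-quasiconformal extensions with coefficients $\mu,\mu'$, and $\int_{B(\g(0),R)}|\mu-\mu'|\,dA\le\eta$. Then $|\Lv(h)-\Lv(h')|_\g\le1$.
\end{lemma}

\begin{proof}
We may take $\g=\id$. Otherwise there are counterexamples $f_n,f_n'$ with $\mu_n-\mu_n'\to0$ in measure on compact sets. Normalized $K$-quasiconformal maps are uniformly absolutely continuous, so the coefficient of $f_n'\circ f_n^{-1}$ tends to zero in measure. Thus $f_n$ and $f_n'$ have the same subsequential limits, a contradiction.
\end{proof}

The map $p_s$ extends to $z|z|^{e^{-2s}-1}$, with coefficient $\kappa\tanh s$, where $\kappa=-z/\bar z$. Comparing moduli of the boxes $[1,R]\times[-R,-1]$ as $R\to\infty$ shows that $d_T(\id,p_s)=|s|$. For $s\ge0$,
\begin{equation}\label{eq:model}
\|\Lv(p_s)\|\le C(1+s),\qquad ce^{2s}\le|\Lv(p_{-s})|_{\id}\le\|\Lv(p_{-s})\|\le Ce^{2s}.
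\end{equation}
For the first bound, the quasisymmetry constant of $p_s$ on $\mathbb R$ is $O(e^{2s})$, and $\|\Lv(h)\|$ is at most a constant times one plus the logarithm of this constant. The lower bound comes from the box $[1,2]\times[-2,-1]$.

\subsection{Quadratic differentials}
Let $\psi\not\equiv0$ be holomorphic in $\bbD$, with natural parameter $w=x+iy$, so that $dw^2=\psi\,dz^2$. Lengths, gradients and the area measure $|\psi|$ refer to the flat metric $|dw|$. Put
\[
r=\tfrac12(1-|z|^2)|\psi|^{1/2},
\]
so that the hyperbolic metric is $|dw|/r$. Let $\ell(z)$ be the length of the vertical trajectory through $z$. The functions $\ell/r$ and $|\nabla r|$ are unchanged when $\psi$ is multiplied by a positive constant, and they are natural under $\Mob$.

By Teichm\"uller's lemma \cite[\S14]{Strebel}, a horizontal and a vertical trajectory meet at most once. Also, a Jordan domain bounded by two horizontal and two vertical arcs, with right interior angles, is a Euclidean rectangle. If $\psi$ is a polynomial without zeros on $\bbS$, all but finitely many horizontal and vertical trajectories are crosscuts of finite length.

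Let $h_t^\psi$ be the point of $T(\bbD)$ with coefficient $(\tanh t)|\psi|/\psi$. In natural parameters the corresponding map is $(x,y)\mapsto(x,e^{-2t}y)$.

\subsection{Earthquakes}
The Thurston norm $\|\mu\|_{\Th}$ of a measured lamination is the supremum of the masses of leaves meeting a closed unit segment. If it is finite, the left earthquake $E=E^\mu$ has quasisymmetric boundary values, which we also denote by $E^\mu$. We use the following facts, see \cite{EM,MS,Thurston}.
\begin{enumerate}[(E1)]
\item $|d(Ex,Ey)-d(x,y)|\le\mu([x,y])$.
\item Normalize $E^{s\mu}$ to be the identity on one stratum, and let $A_s$ be the isometry that places a leaf $l$. Then $\dot A_sA_s^{-1}$ is the $\mu$-integral, over the leaves $g$ in between, of the unit infinitesimal left translations along $E^{s\mu}g$.
\item If $\mu_n\to\mu$ weak* with bounded Thurston norms, then $E^{\mu_n}\to E^\mu$.
\item If $\beta_n\to\beta$ weak* with bounded Thurston norms and $N_n\to\infty$, then $\Lv(E^{N_n\beta_n})/N_n\to\beta$ weak* (\cite[Lemma 6.1]{Saric}, see also \cite{BS}).
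\end{enumerate}
By compactness and M\"obius invariance, (E4) gives
\begin{equation}\label{eq:quake}
\sup_{\|\beta\|_{\Th}\le2}\|\Lv(E^{N\beta})/N-\beta\|\longrightarrow0\qquad(N\to\infty).
\end{equation}

\section{Main result and some examples}\label{sec:main}

For $u\in C(\bbS)$, let $D(u)$ be the Dirichlet integral of its harmonic extension. Call $\la$ \emph{dominated} if, for some $C$,
\begin{equation}\label{eq:dominated}
\int|u(a)-u(b)|^2\,d\la(a,b)\le C\,D(u)\qquad\text{for all }u\in C(\bbS).
\end{equation}
In that case $\la(F\times J)=0$ whenever $F$ is a compact set of zero logarithmic capacity and $J$ is a closed arc disjoint from $F$. Indeed, there are functions equal to $1$ on $F$ and $0$ on $J$ with arbitrarily small $D(u)$. In particular, a dominated lamination has no atoms.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(a)]
\item A ray of maximal growth has at most one limit point, and such a point is dominated.
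\item The limit set of a ray with a chimney at infinity has common holes.
\item Every nonempty closed separable set with common holes is the limit set of a geodesic ray.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a) and (b)]
(a) Let $[\la]$ be a limit point along times $t_n$. Since $\|\Lv(h_t)\|\asymp e^{2t}$, after passing to a subsequence and scaling $\la$ we have $e^{-2t_n}\Lv(h_{t_n})\to\la$. By \eqref{eq:modL} and \eqref{eq:monotone},
\[
\la(Q)=\pi\lim_{t\to\infty}e^{-2t}\m h_t(Q)
\]
for every box with $\la(\partial Q)=0$. The right side does not depend on $(t_n)$, so there is only one limit point. By the Douglas formula and quasi-invariance of the Dirichlet integral,
\[
\int|u(a)-u(b)|^2\,d\Lv(h_t)=2\pi D(u\circ h_t^{-1})\le2\pi e^{2t}D(u).
\]
Dividing by $e^{2t}$ and passing to the limit gives \eqref{eq:dominated}.

(b) Let $\sigma_k(x)=1+x/k$. Then $p_t\circ\sigma_k\to\id$ for each $t$. A diagonal argument gives $\g_k'=\g_{n(k)}\circ\sigma_k$ with $h_t\circ\g_k'\to\id$ for all rational $t$, and hence for all $t$. Let $\la$ be a limit point of norm one, and put $H(t)=\|\Lv(h_t)\|$. For every $t$,
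\[
\limsup_{k\to\infty}|\la|_{\g_k'}\le\|\la-\Lv(h_t)/H(t)\|+\|\mathcal L\|/H(t).
\]
The right side tends to zero along a suitable sequence of times.
\end{proof}

Part (c) is proved in Section \ref{sec:realization}.

\begin{proof}[Proof of Theorem \ref{thm:classification}]
A limit set is closed. It is separable because it lies in the closure of a path in a metric space. If it has two points, the ray does not have maximal growth, by Theorem \ref{thm:main}(a). Theorems \ref{thm:dichotomy} and \ref{thm:main}(b) then give common holes. The converse is Theorem \ref{thm:main}(c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:polish}]
The laminations of norm one form a complete metric space, which gives necessity.

Conversely, let $Z$ have a complete metric $d_Z\le1$ and a dense sequence $(\zeta_j)_{j\geq1}$. Let $g_j$, $j\ge0$, be the geodesic $|z|=2^j$ of the upper half-plane, and put
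\[
\la_\zeta=\delta_{g_0}+\sum_{j\ge1}d_Z(\zeta,\zeta_j)\,\delta_{g_j}.
\]
For laminations carried by the $g_j$, uniform weak* convergence is uniform convergence of the weights. So $\zeta\mapsto[\la_\zeta]$ is a homeomorphism onto a closed set. This set has common holes in $|z|<1$, and Theorem \ref{thm:main}(c) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:invisible}]
The function $\inf_\g|\la|_\g$ is continuous, so $\mathcal U$ is open. A ray accumulating in $\mathcal U$ has no chimney at infinity, so it has maximal growth. This proves (a), and shows that the limit point is dominated.

For each $C$, the laminations of norm one satisfying \eqref{eq:dominated} form a closed set. It has empty interior, because a small atom can be added on any leaf. This proves (b).

For (c), a lift $\la$ has no holes by cocompactness. We show that it is not dominated. Take a short arc $k$ crossing a leaf orthogonally. The leaves meeting $k$ have positive mass and lie in a box $I\times J$. Let $F\subset I$ be the set of their endpoints.

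The support meets $k$ in a set of length zero. The complementary intervals, ordered by size, have exponentially decreasing lengths, since all but finitely many of them cross one of finitely many spikes \cite{BiS,Bonahon}. The endpoint of a leaf is a Lipschitz function of its crossing point. Hence $F$ is covered by $O(n)$ arcs of length $e^{-n}$.

Any probability measure $\omega$ on $F$ therefore satisfies $(\omega\times\omega)\{|a-b|\le e^{-n}\}\ge c/n$, and so has infinite logarithmic energy. Thus $F$ has zero capacity, although $\la(F\times J)>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:dichotomy}}\label{sec:dichotomy}

Let $(h_t)$ be a ray that does not have maximal growth. By \eqref{eq:monotone},
\begin{equation}\label{eq:slow}
e^{-2t}M(h_t)\to0 .
\end{equation}

\subsection{Blow-ups}

\begin{lemma}\label{lem:hamilton}
There are polynomials $\psi_n$ without zeros on $\bbS$, with $\int_\bbD|\psi_n|=1$, that have the following property. For each dyadic rational $t\ge0$ and all large $n$, the point $h_t$ has a coefficient $\mu_{n,t}$ with $\|\mu_{n,t}\|_\infty\le\tanh t$, and
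\[
\int_\bbD\Big|\mu_{n,t}-(\tanh t)\frac{|\psi_n|}{\psi_n}\Big|\,|\psi_n|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Divide $[0,n]$ into steps of length $2^{-n}$, and choose an extremal map for each step of the ray. Composing them gives coefficients $\mu_{n,t}$, $t\in2^{-n}\mathbb Z\cap[0,n]$, such that almost everywhere
\[
\delta(0,\mu_{n,t})\le t,\qquad\delta(\mu_{n,t},\mu_{n,n})\le n-t .
\]
In particular $\mu_{n,n}$ is extremal, of norm $\tanh n$. By the Hamilton--Krushkal condition there is $\psi$ of norm one such that $\mu_{n,n}\psi/|\psi|$ is as close to $\tanh n$ as we like, outside a set of arbitrarily small $|\psi|$-measure. We may take $\psi$ to be a polynomial without zeros on $\bbS$, since these are dense.

The only $\zeta$ with $\delta(0,\zeta)\le t$ and $\delta(\zeta,\tanh n)\le n-t$ is $\tanh t$. By compactness, $\mu_{n,t}\psi/|\psi|$ is then close to $\tanh t$ outside the same set. So we can choose $\psi_n$ to make all the integrals smaller than $1/n$.
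\end{proof}

Let $P_n$ be the probability measure $|\psi_n|$. In expressions involving $P_n$, the functions $r$ and $\ell$ are those of $\psi_n$.

\begin{lemma}\label{lem:blowup}
Suppose that $g_{n,j}\ge0$ and $\int g_{n,j}\,dP_n\to0$ as $n\to\infty$ for each $j\geq1$. Suppose that $P_n(F_n)\ge c>0$ for infinitely many $n$. Then along a subsequence there are $\g_n\in\Mob$ and $c_n>0$ such that:
\begin{enumerate}
\item $\varphi_n=c_n\g_n^*\psi_n$ converges locally uniformly to some $\varphi\not\equiv0$;
\item $g_{n,j}\circ\g_n\to0$ in measure on compact sets, for each $j$;
\item the area of $B(0,1)\cap\g_n^{-1}(F_n)$ is bounded below;
\item $h_t\circ\g_n\to h_t^\varphi$ for every $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add to the $g_{n,j}$ the functions $|\mu_{n,t}-(\tanh t)|\psi_n|/\psi_n|$ for dyadic $t$. Let $V_R$ be the area of $B(0,R)$, and let $m_n(z)=P_n(B(z,1))$. Then $\tilde P_n=m_n\,dA/V_1$ is a probability measure. For $g\ge0$ put
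\[
\mathsf A_Rg(z)=\frac1{m_n(z)}\int_{B(z,R)}g\,dP_n ,\qquad\text{so that}\qquad
\int\mathsf A_Rg\,d\tilde P_n=\frac{V_R}{V_1}\int g\,dP_n .
\]
Choose $R_n\to\infty$ so slowly that $\eps_n=V_{R_n}\sum_{j\le R_n}\int g_{n,j}\,dP_n\to0$. By Markov's inequality:
\begin{itemize}
\item $\mathsf A_11_{F_n}\ge c/2$ on a set of $\tilde P_n$-measure at least $c/2$, because $\mathsf A_11_{F_n}\le1$;
\item $\mathsf A_R1\le2^{R+3}V_R/(cV_1)$ for all integers $R\ge1$, outside a set of measure at most $c/8$;
\item $\sum_{j\le R_n}\mathsf A_{R_n}g_{n,j}\le\sqrt{\eps_n}$ outside a set of measure tending to zero.
\end{itemize}
Pick $z_n$ satisfying all three conditions. Let $\g_n(0)=z_n$ and $c_n=1/m_n(z_n)$.

The $\varphi_n$ are locally bounded and have mass one on $B(0,1)$. This gives (1) along a subsequence. The first and third conditions now give (3) and (2). For dyadic $t$, (2) shows that $\g_n^*\mu_{n,t}\to(\tanh t)|\varphi|/\varphi$ in measure, which gives (4). Both $h_t\circ\g_n$ and $h_t^\varphi$ are $1$-Lipschitz in $t$, so (4) holds for all $t$.
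\end{proof}

\subsection{Vertical trajectories are long}

\begin{lemma}\label{lem:long}
For every $L$, we have $P_n\{\ell\le Lr\}\to0$.
\end{lemma}

\begin{proof}
Otherwise apply Lemma \ref{lem:blowup} with $F_n=\{\ell\le Lr\}$. There is $L'$ such that, on subsets of $B(0,1)$ with area bounded below, the vertical trajectories of $\varphi_n$ have length at most $L'$. The points lying in infinitely many of these subsets form a set of positive area. A compact vertical segment of $\varphi$ without zeros is a limit of vertical segments of $\varphi_n$. So at these points the vertical trajectories of $\varphi$ also have length at most $L'$.

Discard the countably many trajectories that end at zeros. We obtain a horizontal segment $\beta$ and a set $F\subset\beta$ of positive length whose vertical trajectories are disjoint, have length at most $L'$, and leave every compact set in both directions. By the length--area inequality, the trajectories through a measurable set $F'\subset F$ have modulus at least $|F'|/L'$.

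It follows that almost all of them have finite Euclidean length, and hence have two endpoints on $\bbS$. We claim that the endpoints are almost always distinct. If they coincide, the trajectory bounds a Jordan domain containing one end of $\beta$. Two such domains containing the same end are nested, so they touch $\bbS$ at the same point. Thus all such loops end at one of at most two points, and they form a family of modulus zero.

Consequently there are a box $Q$ and a set $F'\subset F$ of positive length whose trajectories join the arcs of $Q$. The length--area inequality for their images gives
\[
\m h_t^\varphi(Q)\ge e^{2t}|F'|/L'.
\]
On the other hand $M(h_t^\varphi)\le M(h_t)$, by Lemma \ref{lem:blowup}(4). Covering $Q$ by finitely many unit boxes and using \eqref{eq:modL}, we get $\m h_t^\varphi(Q)\le C_QM(h_t)$. This contradicts \eqref{eq:slow}.
\end{proof}

\subsection{Orienting the trajectories}
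Let $\psi$ be one of the $\psi_n$, and let $P=|\psi|$. Call $z$ \emph{regular} if both trajectories through $z$ are crosscuts and the horizontal one misses $0$. Almost every point is regular. At a regular point, call \emph{down} the vertical direction pointing to the side of the horizontal crosscut that contains $0$.

The horizontal crosscuts meeting a vertical crosscut $v$ are disjoint, and each meets $v$ once. So there is a point of $\bar v$, its \emph{foot}, such that down points toward the foot at every regular point of $v$. Let $a(z)$ be the length of the part of $v$ between $z$ and the foot. Let $r'$ be the derivative of $r$ in the down direction.

\begin{lemma}\label{lem:flat}
For all $L,\eps>0$:
\begin{enumerate}[(a)]
\item $\int|\nabla r|^2\,dP=\frac12$;
\item $P\{a\le Lr\}\le2\eps+P\{\ell\le Lr/\eps\}$;
\item $\int r'\,dP\le2\eps+2P\{\ell\le2r/\eps\}^{1/2}$;
\item if $z_1\neq z_2$ are regular points of one horizontal trajectory and $a(z_1),a(z_2)>L$, then the segment between them is the top side of a Euclidean rectangle of height $L$ extending downward.
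\end{enumerate}
\end{lemma}

\begin{proof}
(a) Away from the zeros, the curvature equation for $|dw|/r$ reads $r\Delta r-|\nabla r|^2=-1$. Integrate by parts. There is no boundary term on $\bbS$, where $r$ vanishes. At a zero of order $k$, the boundary term on a circle of radius $s$ is $O(s^k)$. Hence $2\int|\nabla r|^2\,dP=1$.

(b) If $a\le Lr$ and $\ell>Lr/\eps$, then $a<\eps\ell$. Such points make up a fraction at most $2\eps$ of each vertical crosscut.

(c) Let $v$ be a vertical crosscut and $m=\max_vr$. Since $r$ vanishes at both ends,
\[
\int_vr'\,dy=2r(\text{foot})\le2m .
\]
If $m\le\eps\ell$, this is at most $2\eps\ell$. Otherwise the set $\{r\ge m/2\}\cap v$ lies in $\{\ell\le2r/\eps\}$, and the variation of $r$ on it is at least $m$. Integrating over all $v$ gives
\[
\int r'\,dP\le2\eps+2\int_{\{\ell\le2r/\eps\}}|\nabla r|\,dP .
\]
Now use (a) and the Cauchy--Schwarz inequality.

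(d) Let $\beta$ be the horizontal trajectory through $z_1$ and $z_2$. Choose a regular point below $z_i$ at a distance between $L$ and $a(z_i)$, and let $\beta_i$ be the horizontal crosscut through it. Both $\beta_1$ and $\beta_2$ separate $\beta$ from $0$. So either they coincide, or one of them, say $\beta_1$, separates $\beta$ from the other. The downward segments from $z_1$ and $z_2$ therefore both meet $\beta_1$. Together with arcs of $\beta$ and $\beta_1$ they bound a Jordan domain with four right angles. This is a Euclidean rectangle of height greater than $L$.
\end{proof}

\begin{lemma}\label{lem:monotone}
For every $\eps>0$, we have $P_n\{r'<-\eps\}\to0$.
\end{lemma}

\begin{proof}
Otherwise apply Lemma \ref{lem:blowup} with $F_n=\{r'<-\eps\}$ and $g_{n,j}=1_{\{a\le jr\}}$. This is allowed by Lemmas \ref{lem:long} and \ref{lem:flat}(b). Transport the down direction and the function $a$ to $\varphi_n$, and call the latter $a_n$. Let $Z$ be the zero set of $\varphi$. Then $a_n\to\infty$ in measure on compact subsets of $\bbD\setminus Z$.

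Near a point of $\bbD\setminus Z$, choose natural parameters $w_n\to w$ for $\varphi_n$ and $\varphi$ that cover a square $|x|,|y|<2b$. By Fubini's theorem there are $L_n\to\infty$ and regular points $z_1,z_2$ on one horizontal segment of the $w_n$-square, with $x(z_1)<-b$, $x(z_2)>b$ and $a_n(z_i)>L_n$. Every horizontal segment of the square crosses the vertical through $z_1$, within distance $4b$ of $z_1$. So for large $n$, down is the same direction throughout the square. Passing to a subsequence and changing signs, we may assume that it is the direction of decreasing $y$.

By Lemma \ref{lem:flat}(d), $w_n^{-1}$ extends to a holomorphic map
\[
\Phi_n:(-b,b)\times(2b-L_n,2b)\to\bbD\qquad\text{with}\qquad\Phi_n^*\varphi_n=dw^2 .
\]
By Montel's theorem, $w^{-1}$ extends to a holomorphic map $\Phi$ from the half-strip $(-b,b)\times(-\infty,2b)$ into $\bbD$, with $\Phi^*\varphi=dw^2$. In particular, $\Phi$ omits $Z$.

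Cover $\bbD\setminus Z$ by countably many of the smaller squares $|x|,|y|<b$, and pass to a diagonal subsequence. The down directions then converge to a holomorphic unit vertical vector field $V$ on $\bbD\setminus Z$. The half-strips show that the flow $\Psi_s$ of $V$ is defined for all $s\ge0$.

Each $\Psi_s$ is bounded and holomorphic, so it extends across $Z$ to a self-map of $\bbD$. It preserves $|dw|$. By the Schwarz--Pick lemma it does not expand $|dw|/r$, where $r$ now belongs to $\varphi$. Hence $r\circ\Psi_s\ge r$, and $Vr\ge0$.

But the functions $r'$ of $\varphi_n$ converge to $Vr$, locally uniformly off $Z$. They are less than $-\eps$ on subsets of $B(0,1)$ with area bounded below. This is a contradiction.
\end{proof}

\subsection{Completing the proof}
By Lemmas \ref{lem:flat}(a) and \ref{lem:monotone}, the integral of the negative part of $r'$ tends to zero. By Lemmas \ref{lem:long} and \ref{lem:flat}(c), $\limsup\int r'\,dP_n\le0$. Therefore
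\[
\int|\partial_yr|\,dP_n\to0 .
\]
Lemma \ref{lem:flat}(a) also gives $P_n\{|\nabla r|^2\le3/4\}\ge1/3$. Apply Lemma \ref{lem:blowup} to these sets and to the functions $|\partial_yr|$. The limit $\varphi$ satisfies $\partial_yr=0$ off its zeros, and $|\nabla r|^2\le3/4$ at some point.

So the local unit vertical field of $\varphi$ is a Killing field of the hyperbolic metric. It extends to a global Killing field $\xi(z)\partial_z$, and $\varphi\xi^2=-1$ on $\bbD$ by analytic continuation. Thus $\xi$ has no zero in $\bbD$. After a M\"obius change of coordinates to the upper half-plane, $\xi=c$ or $\xi=cz$ with $c$ real.

If $\xi=c$, then $r=\operatorname{Im}z/|c|$ and $|\nabla r|\equiv1$, which is excluded. Hence $\varphi=-dz^2/(c^2z^2)$ and $|\varphi|/\varphi=\kappa$. By Lemma \ref{lem:blowup}(4), after absorbing the change of coordinates into $\g_n$, we have $h_t\circ\g_n\to p_t$ for all $t$. \qed

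\section{Dilatation bounds for earthquakes}\label{sec:quakes}

\begin{proposition}\label{prop:approx}
Let $\la$ be a bounded measured lamination and $\eps>0$. For all large $N$ there is $X\in T(\bbD)$ with a Beltrami coefficient $\nu$ such that:
\begin{enumerate}
\item $\|\Lv(X)/N-\la\|\le\eps$;
\item $\artanh\|\nu\|_\infty\le2\log N+C(\la,\eps)$;
\item $\g_j^*\nu\to0$ in measure on compact sets whenever $\g_j^*\la\to0$ weak*.
\end{enumerate}
\end{proposition}

The earthquake $E^{N\la}$ satisfies (1), but it may push leaves of very large total mass close together. We first show that this is the only obstacle, and then remove it.

\subsection{Shearing a grafted surface}

\begin{lemma}\label{lem:shear}
Suppose that $\mu$ and $\mu'=E^\mu_*\mu$ have Thurston norm at most $A$, where $A\ge1$. Then $E^\mu|_{\bbS}$ has a $CA^2$-quasiconformal extension, with $C$ absolute, whose coefficient $\nu$ satisfies $\g_j^*\nu\to0$ in measure on compact sets whenever $\g_j^*\mu\to0$.
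\end{lemma}

\begin{proof}
We use two results on bending. First, there is an absolute $c>0$ such that a plane in $\mathbb H^3$ bent along a lamination of Thurston norm at most $c$ is uniformly bi-Lipschitz embedded, and is the dome of a quasidisk $\Omega$ \cite{EM,EMM}. Second, by the theorem of Sullivan, Epstein and Marden \cite{EM}, the boundary map $\bbS\to\partial\Omega$ extends to a $K_0$-quasiconformal map $\bbD\to\Omega$, with $K_0$ absolute. We use its Douady--Earle extension \cite{DE}. This extension also has bounded dilatation, is M\"obius natural, and depends continuously on the boundary map in $C^1_{loc}$.

Assume first that $\mu$ has finitely many leaves and that both norms are at most $2A$. Put $\theta=c/(2A)$. Let $\mathcal D:\bbD\to\Omega$ and $\mathcal D':\bbD\to\Omega'$ be the extensions for $\theta\mu$ and $\theta\mu'$.

The domain $\Omega$ consists of M\"obius images of the gaps of $\mu$, together with a crescent of angle $\theta\omega$ for each leaf of weight $\omega$. The same holds for $\Omega'$. In logarithmic coordinates the crescents are strips. The earthquake on the gaps, together with the shear of slope $1/\theta$ on the strips, defines a homeomorphism $S:\Omega\to\Omega'$ of dilatation at most $2+\theta^{-2}$. Then
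\[
f_\mu=(\mathcal D')^{-1}\circ S\circ\mathcal D
\]
is a $CA^2$-quasiconformal extension of $E^\mu|_{\bbS}$, natural under $\Mob$.

Suppose that a sequence of such finite laminations tends to zero weak*. After normalization, $\mathcal D$ and $\mathcal D'$ tend to the identity in $C^1_{loc}$, and $S$ tends to the identity. The crescents meeting a given compact set have total angle tending to zero, and $S$ is conformal off the crescents. So the coefficients of the maps $f_\mu$ tend to zero in measure on compact sets.

A general $\mu$ is a weak* limit of finite laminations $\mu_n$ for which both norms are at most $2A$. To see this, first keep only the leaves meeting a large disk. This increases neither norm. Then approximate the resulting compactly supported measure by finitely many of its leaves. The image measures converge by (E3). Both norms are upper semicontinuous under this approximation: a limit of unit segments is a unit segment or a point of $\bbS$, and the leaves of a compact family that end at one point of $\bbS$ all cross one unit segment.

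Let $f$ be a subsequential limit of $f_{\mu_n}$. It is a $CA^2$-quasiconformal extension of $E^\mu|_{\bbS}$. For a disk $B\Subset\bbD$, the functional
\[
\Theta(f)=\int_B\frac{2|\mu_f|^2}{1-|\mu_f|^2}\,dx\,dy
\]
is the mean distortion integral minus the area of $B$, so it is lower semicontinuous \cite{AIM}. If $\g_j^*\mu\to0$, choose $n_j$ so that $\g_j^*\mu_{n_j}\to0$ and
\[
\Theta(f\circ\g_j)\le\Theta(f_{\mu_{n_j}}\circ\g_j)+1/j .
\]
The right side tends to zero by the finite case.
\end{proof}

\subsection{Keeping the leaves apart}

\begin{lemma}\label{lem:steer}
Let $\|\la\|_{\Th}\le1$, $0<\eps<1$ and $N\ge1$. There is a lamination $\mu$ with $N\la\le\mu\le(1+\eps)N\la$ and $\|E^\mu_*\mu\|_{\Th}\le C_\eps N^2$.
\end{lemma}

\begin{proof}
For leaves $l,l'$, write $[l,l']$ for the set consisting of $l$, $l'$ and the leaves separating them. We use round brackets when an end is omitted.

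\emph{Step 1: overlaps are short.} Let $E$ be an earthquake with measure at most $2N\la$, and let $\la[l,l']>1$. Then $d(l,l')>1$. Hence the points of $l$ within distance $\Delta$ of $l'$ form an interval of length at most $2\Delta$. By (E1),
\begin{equation}\label{eq:overlap}
d(Ey,El')\le1,\ y\in l\quad\Longrightarrow\quad d(y,l')\le1+2N\la[l,l'] .
\end{equation}

\emph{Step 2: generations.} Fix a point $o$ lying on no atom. Say that $l'$ is \emph{beyond} $l$ if $l$ separates it from $o$. Put $m=32/\eps$.

The \emph{children} of $l$ are the leaves $l'$ beyond $l$ that are first, along their chain, to satisfy $\la(l,l']\ge m$. They exist along each chain of sufficient mass by continuity of measure. They satisfy $\la(l,l']\le m+1$, and they cut off disjoint half-planes. The \emph{block} of $l$ consists of the leaves beyond $l$ that are beyond none of its children. Define the children and block of $o$ in the same way.

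The children of $o$ form generation $1$, their children form generation $2$, and so on. Up to a null set, the blocks partition the leaves. On each block, $\mu$ will be $s\la$ for a constant $s\in[N,(1+\eps)N]$.

\emph{Step 3: choosing one constant.} Let $E_s$ be the earthquake along the part of $s\la$ beyond $l$, normalized to be the identity on $l$. We claim that there is an absolute $c_0>0$ with the following property. For each $y\in l$ there is $s\in[N,(1+\eps)N]$ such that
\begin{equation}\label{eq:steer}
d(y,E_sl')>c_0\qquad\text{for all children $l'$ of $l$}.
\end{equation}

Suppose not. If $c_0$ is small, three disjoint geodesics, none separating the other two, cannot all meet a disk of radius $2c_0$. So for each $s$ exactly one child is moved to within $2c_0$ of $y$, and it is moved to within $c_0$. By continuity this child $l'$ does not depend on $s$.

Let $l''$ be the last leaf of $(l,l']$ with $\la[l'',l']\ge2$. Then $\la[l'',l']\le3$ and $\la(l,l'')\ge m-3$. Let $y_s\in l''$ be the point that $E_s$ sends closest to $y$.

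Every leaf of $(l,l']$ is moved to a geodesic that is disjoint from $l$ and passes within $c_0$ of $y$. Near $y$, the unit left translations along these geodesics agree up to $O(c_0)$. By (E2), if $c_0$ is small, $y_s$ moves along $l''$ in a fixed direction with speed at least $(m-3)/2$. Therefore
\[
d(y_N,y_{(1+\eps)N})\ge(m-3)\eps N/2>14N .
\]
On the other hand $d(E_sy_s,E_sl')\le2c_0\le1$. By \eqref{eq:overlap}, $d(y_s,l')\le7N$ for every $s$. So all the $y_s$ lie in an interval of length $14N$. This contradiction proves the claim.

\emph{Step 4: choosing all constants.} We proceed by generation, and write $E=E^\mu$, normalized at $o$. The position $El$ of a leaf in a given generation depends only on the blocks of earlier generations. Use $s=N$ on the block of $o$ and on the blocks of generation $1$.

Let $l$ have parent leaf $l^-$, and let $J(l)$ be the set of points of $El$ within distance one of $El^-$. By Step 1, $J(l)$ is an interval of length $O(Nm)$, possibly empty. Fix an integer $k_0$ with $(\cosh c_0)^{k_0}\ge\cosh3$. Then there is an integer $q=O_\eps(N)$, independent of $l$, and a list $x_0,\ldots,x_{q-1}\in El$ in which every point of a $1$-net of $J(l)$ occurs at least $k_0$ times.

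Make such a list for each $l$ whose generation belongs to $2+q\mathbb Z_{\ge0}$. Let $l_j$ be a descendant of $l$, born $j$ generations later, where $0\le j<q$. Choose the constant on the block of $l_j$ by \eqref{eq:steer}, applied to the point $y\in l_j$ whose image, as seen from beyond $l_j$, is closest to $x_j$. The hyperbolic law of cosines gives, for each child $l_{j+1}$,
\[
\cosh d(x_j,El_{j+1})\ge\cosh d(x_j,El_j)\,\cosh c_0 .
\]
Distances from a point of $El$ do not decrease along a line of descent. So each $El_q$ is at distance at least $3$ from every net point, and at distance at least $2$ from $J(l)$. A unit segment meeting both $El^-$ and $El_q$ would cross $El$ in $J(l)$, within distance one of $El_q$. Hence there is no such segment.

The leaves whose images meet a unit segment form at most two chains directed away from $o$. By the above, each chain spans $O(q)$ generations. Their total $\mu$-mass is therefore $O(qmN)=O_\eps(N^2)$.
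\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
By scaling, assume that $\|\la\|_{\Th}\le1$. Take $\mu$ from Lemma \ref{lem:steer}, with a sufficiently small value of its parameter $\eps$, and let $X=E^\mu$. Then (1) follows from \eqref{eq:quake} with $\beta=\mu/N$. Lemma \ref{lem:shear}, with $A=O(N^2)$, gives (2). It also gives (3), because $\mu\le2N\la$.
\end{proof}

\section{Rays with prescribed limit sets}\label{sec:realization}

We prove Theorem \ref{thm:main}(c). Let $\Lambda$ be nonempty, closed and separable, with common holes along $(\g_j)$. Necessarily $\g_j(0)\to\bbS$. Choose laminations $\la_1,\la_2,\ldots$ of norm one that run through a countable dense subset of $\Lambda$, each infinitely often.

The ray will visit points $X_i$ that approximate the $\la_i$. In the holes we place copies of the coefficient of $p_s$. With $s=t$ they make the path geodesic. With $s$ very negative they dominate the Liouville current between the visits, which prevents extra limit points.

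\subsection{The schedule}
Let $t_0=1$. Given $t_{i-1}$, use Proposition \ref{prop:approx} to choose $N_i$, $X_i$ and $\nu_i$. Put
\[
\tau_i=\artanh\|\nu_i\|_\infty,\qquad U_i=t_{i-1}+\tau_i,\qquad t_i=t_{i-1}+7U_i\le8U_i .
\]
Since $\tau_i=O(\log N_i)$ for fixed $i$, we can arrange that
\begin{equation}\label{eq:choice}
\|\Lv(X_i)/N_i-\la_i\|\le1/i,\qquad N_i\ge i\,t_i .
\end{equation}

We define $1$-Lipschitz functions $\sigma_k(t)$, $k\geq1$, and a \emph{main coefficient} $\nu(t)$. Put $\sigma_k(t)=t$ for $t\le t_{k-1}$, and $\nu(t)=0$ for $t\le t_0$. Divide \emph{stage} $i$, the interval $[t_{i-1},t_i]$, into five phases of lengths $2U_i,U_i,U_i,2U_i,U_i$.
\begin{enumerate}
\item $\sigma_i$ decreases at unit speed from $t_{i-1}$ to $-U_i$.
\item $\sigma_{i-1}$ increases from $-U_{i-1}$ to $0$, and stays there forever. (For $i=1$ nothing happens.)
\item $\nu(t)$ moves from $0$ to $\nu_i$. At each point of $\bbD$ it moves radially, at constant Poincar\'e speed.
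\item $\sigma_i$ increases to $0$ and returns to $-U_i$.
\item $\nu(t)$ returns to $0$ in the same way.
\end{enumerate}
Apart from these rules the functions stay constant. Call $k$ \emph{alive} until the end of phase 2 of stage $k+1$.

\subsection{The ray}
Let $R_k,\eta_k$ be the constants of Lemma \ref{lem:local} for $K=e^{2t_{k+1}}$, with $R_k$ increasing. For parameters $L_k$ and $j_k$, put $\hat\g_k=\g_{j_k}$ and
\[
z_k=\hat\g_k(0),\qquad B_k=B(z_k,L_k),\qquad\chi_k=(1-d(\cdot,z_k)/L_k)_+,\qquad\kappa_k=(\hat\g_k)_*\kappa .
\]
First choose $L_k\ge k$ so large that, for all $z\in\bbD$ and $|s|\le t_{k+1}$,
\begin{equation}\label{eq:slowvary}
\int_{B(z,R_k)}|\tanh(s\chi_k)-\tanh(s\chi_k(z))|\,dA\le\eta_k/2 .
\end{equation}
Then choose $j_k$ so large that the disks $B_k^*=B(z_k,L_k+2R_k)$ are pairwise disjoint and
\begin{equation}\label{eq:hole}
\int_{B_k^*}|\nu_i|\,dA\le\eta_k/2\qquad\text{for } i\le k .
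\end{equation}
This is possible by Proposition \ref{prop:approx}(3).

Define $\mu_t=\tanh(\sigma_k(t)\chi_k)\,\kappa_k$ on $B_k$ while $k$ is alive, and $\mu_t=\nu(t)$ elsewhere. Let $h_t$ and $Y_t$ be the points of $T(\bbD)$ with coefficients $\mu_t$ and $\nu(t)$.

At the moment when $k$ ceases to be alive, both formulas give zero on $B_k$. So $t\mapsto\mu_t(z)$ is $1$-Lipschitz in the Poincar\'e distance, and $d_T(h_s,h_t)\le|s-t|$. For fixed $t$ we have $\hat\g_k^*\mu_t\to\kappa\tanh t$, and hence $h_t\circ\hat\g_k\to p_t$. Lower semicontinuity of the dilatation gives $d_T(\id,h_t)\ge d_T(\id,p_t)=t$. Thus $(h_t)$ is a geodesic ray.

\subsection{Its Liouville current}
Let $t$ lie in stage $i\ge2$, let $\g\in\Mob$, and put $z=\g(0)$. Every alive index $k$ satisfies $k\ge i-1$, and satisfies $k\ge i$ if $\nu(t)\ne0$.

Suppose that $d(z,B_k)\le R_k$ for an alive $k$. By \eqref{eq:slowvary}, \eqref{eq:hole} and Lemma \ref{lem:local}, with $s=\sigma_k(t)\chi_k(z)$,
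\[
|\Lv(h_t)-\Lv(p_s\circ\hat\g_k^{-1})|_\g\le1,\qquad|\Lv(Y_t)-\mathcal L|_\g\le1 .
\]
For all other $z$ we have $\mu_t=\nu(t)$ on $B(z,R_{i-1})$, and so $|\Lv(h_t)-\Lv(Y_t)|_\g\le1$.

Put $S(t)=\max(e^{-2\sigma_{i-1}(t)},e^{-2\sigma_i(t)})\ge1$. With \eqref{eq:model} we obtain
\begin{align}
\|\Lv(h_t)-\Lv(Y_t)\|&\le C(t+S(t)),\label{eq:A}\\
\max_{k=i-1,\,i}|\Lv(h_t)|_{\hat\g_k}&\ge cS(t)-1,\label{eq:B}\\
|\Lv(h_t)|_{\hat\g_k}&\le Ct\qquad(k>i).\label{eq:C}
\end{align}
Here $c\le1$, so \eqref{eq:B} is trivial when $S(t)=1$.

Let $H(t)=\|\Lv(h_t)\|$. We claim that for large $t$,
\begin{equation}\label{eq:D}
H(t)\le CS(t)\ \text{ outside phase 4},\qquad\text{and}\qquad H(t)/t\to\infty .
\end{equation}

In phase 1 we have $Y_t=\id$. If $t\le3t_{i-1}$, then $S\ge e^{2U_{i-1}}\ge e^{t/12}$. Otherwise $-\sigma_i(t)=\min(t-2t_{i-1},U_i)\ge t/3$, and the same bound holds.

In phases 2, 3 and 5 we have $S\ge e^{2U_i}\ge e^{t/4}$ and $\|\Lv(Y_t)\|\le Ce^{2\tau_i}\le CS$. So outside phase 4, \eqref{eq:A} and \eqref{eq:B} give $H\asymp S\ge e^{t/12}$.

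In phase 4 we have $Y_t=X_i$. Then $H\ge cS-1$ and $H\ge N_i/2-C(t+S)$. By \eqref{eq:choice}, it follows that $H\ge c'N_i\ge c'it$ for large $i$. This proves \eqref{eq:D}.

\subsection{Its limit set}
At the midpoint $t$ of phase 4 of stage $i$ we have $S(t)=1$. By \eqref{eq:choice} and \eqref{eq:A},
\[
\|\Lv(h_t)/N_i-\la_i\|\le C/i .
\]
Hence the limit set contains $\Lambda$.

Conversely, suppose that $\Lv(h_{s_n})/H(s_n)\to\la$, where $s_n\to\infty$ lies in stage $i_n$. By \eqref{eq:C},
\[
\sup_{k>i_n}|\la|_{\hat\g_k}\le\|\la-\Lv(h_{s_n})/H(s_n)\|+Cs_n/H(s_n)\longrightarrow0 .
\]
So $|\la|_{\hat\g_k}\to0$ as $k\to\infty$. Now \eqref{eq:B} shows that $S(s_n)/H(s_n)\to0$. By \eqref{eq:D}, $s_n$ lies in phase 4 for large $n$.

Then \eqref{eq:A} gives $\Lv(X_{i_n})/H(s_n)\to\la$, and \eqref{eq:choice} gives $\la_{i_n}\to\la$. Since $\Lambda$ is closed, $[\la]\in\Lambda$. This completes the proof of Theorem \ref{thm:main}, and with it the proof of Theorem \ref{thm:classification}. \qed

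\end{document}
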